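\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Uq}{U_q(\widehat{\mathfrak{gl}}_3)}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\qSym}{\overline{\operatorname{Sym}}}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\Int}{\oint\frac{d\bar x}{\bar x}\oint\frac{d\bar y}{\bar y}\,}

\title{Partial Fractions and Scalar Products of $\Uq$ Bethe Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the integral formula of Belliard, Pakuliak and Ragoucy for scalar products of off-shell $\Uq$ Bethe vectors. Both kernels of that formula are obtained from one partial fraction expansion. The printed formula needs three corrections: a sign, an inverted factor and the order of one set of integration variables. The corrected formula is proved with the original kernels, for all numbers of Bethe parameters and all weights.
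\end{abstract}

\section{Introduction}

In the algebraic Bethe ansatz, correlation functions are assembled from scalar products of Bethe vectors with unconstrained parameters. For $\mathfrak{gl}_2$ these products are expressed through the domain wall partition function \cite{Ko,Iz}. For the nested Bethe ansatz \cite{KR}, sums over partitions of the parameters were found by Reshetikhin \cite{Re} and later extended to trigonometric models \cite{PRS,HLPRS}.

Nested Bethe vectors can also be written as projections of products of Drinfeld currents \cite{EKP,KP2,OPS}. Belliard, Pakuliak and Ragoucy \cite{BPR} used this description to express the $\Uq$ scalar product as an integral of two explicit kernels $\mathbb E$ and $\mathbb F$. The relation of these kernels to Reshetikhin's highest coefficient is discussed in \cite{BPRS}. The derivation in \cite{BPR} rests on the calculation of the projections by Khoroshkin and Pakuliak \cite{KP}. It passes through completed algebras, composed currents, factorized projections of strings, exchange relations of half-currents and the quantum double.

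None of these tools is needed below. In each degree, the projection of a product of currents is a rational function. We expand this function in partial fractions with respect to the second set of Bethe parameters, and the terms of the expansion are the terms of the kernel. The same calculation gives $\mathbb E$ and $\mathbb F$. The scalar product then follows by commuting modes. The main result is formula \eqref{main}, which is Proposition~3 of \cite{BPR} with the corrections explained in Section~\ref{s:final}.

We take from the literature only the current realization of the algebra and the existence of the projections, both of which are needed to state the problem. Several ideas in the proof are known. Rationality and the vanishing conditions in Lemma~\ref{l:G} are due to Enriquez \cite{En}, although we derive the latter by a residue calculation. The symmetrized products in Lemma~\ref{l:pair} are the shuffle products of Feigin and Odesskii \cite{FO,En}. Degree bounds and integral pairings of the kind used here are standard for shuffle algebras \cite{Ne,NT}. The rank one kernel $Y$ and the use of $q$-commutators with a zero mode come from \cite{KP,BPR}. The step that shortens the proof is Lemma~\ref{l:pf}. It is a scalar counterpart of \cite[Theorem~1]{KP}, proved by comparing residues in the manner of \cite{Ko,Iz}.

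\section{Universal Bethe vectors in the current realization}

Let $q\in\mathbb C$ be neither zero nor a root of unity. For an ordered set $\bar x=(x_1,\dots,x_n)$ put
\[
c=q^{-1}-q,\quad f(x,y)=\frac{q^{-1}x-qy}{x-y},\quad
\Delta(\bar x)=\prod_{i<j}f(x_i,x_j),\quad
\Delta'(\bar x)=\prod_{i<j}f(x_j,x_i).
\]
A set in an argument of $f$ means the product over its elements. We write $\Sym_{\bar x}$ for the sum over all permutations of $\bar x$. The $q$-symmetrization of \cite{BPR} is $\qSym_{\bar x}H=\Delta(\bar x)^{-1}\Sym_{\bar x}(\Delta(\bar x)H)$.

\subsection{L-operators and currents}

The conventions are those of \cite{BPR}. The algebra $\Uq$ is generated by the modes of $3\times3$ matrices $L^\pm(z)=\sum_{n\ge0}L^\pm[\pm n]z^{\mp n}$. Here $L^+[0]$ is upper triangular and $L^-[0]$ is lower triangular, with invertible diagonal entries. The relations are $R(z,w)L_1(z)L_2(w)=L_2(w)L_1(z)R(z,w)$ for the signs $(+,+)$, $(-,-)$ and $(+,-)$, where
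\[
R(z,w)=\sum_i e_{ii}\otimes e_{ii}+\frac{z-w}{qz-q^{-1}w}\sum_{i\ne j}e_{ii}\otimes e_{jj}
+\frac{q-q^{-1}}{qz-q^{-1}w}\sum_{i<j}(z\,e_{ij}\otimes e_{ji}+w\,e_{ji}\otimes e_{ij}).
\]
The modes of $L^\pm$ generate the subalgebra $U_q(\mathfrak b^\pm)$. Write $L^\pm_{ij}=\sum_{m\le\min(i,j)}\mathrm F^\pm_{jm}k^\pm_m\mathrm E^\pm_{mi}$ with $\mathrm F^\pm_{mm}=\mathrm E^\pm_{mm}=1$. The currents are
\[
F_i=\mathrm F^+_{i+1,i}-\mathrm F^-_{i+1,i},\qquad
E_i=\mathrm E^+_{i,i+1}-\mathrm E^-_{i,i+1},\qquad
\psi^\pm_i=k^\pm_{i+1}(k^\pm_i)^{-1},\qquad i=1,2.
\]
For any series $A(z)$, the coefficient of $z^{-n}$ is denoted by $A[n]$. Put
\[
\zeta_{ii}(z,w)=f(z,w),\quad \zeta_{12}(z,w)=1,\quad \zeta_{21}(z,w)=f(w,z),\quad
g_{ij}(z,w)=\frac{\zeta_{ji}(w,z)}{\zeta_{ij}(z,w)}.
\]
The currents satisfy Drinfeld's relations \cite{Dr,DF}:
\begin{gather}
(z-w)\zeta_{ij}(z,w)F_i(z)F_j(w)=(z-w)\zeta_{ji}(w,z)F_j(w)F_i(z),\label{quad}\\
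\Sym_{z_1,z_2}\big(F_i(z_1)F_i(z_2)F_j(w)-(q+q^{-1})F_i(z_1)F_j(w)F_i(z_2)\nonumber\\
\hspace{45mm}{}+F_j(w)F_i(z_1)F_i(z_2)\big)=0,\qquad i\ne j,\label{serre}\\
\psi^\pm_i(z)F_j(w)=g_{ij}(z,w)F_j(w)\psi^\pm_i(z),\qquad
E_j(w)\psi^\pm_i(z)=g_{ij}(z,w)\psi^\pm_i(z)E_j(w),\label{psi}\\
[E_i(z),F_j(w)]=c\,\delta_{ij}\,\delta(z/w)\big(\psi^+_i(z)-\psi^-_i(z)\big).\label{EF}
\end{gather}
Here $\delta(z)=\sum_{n\in\mathbb Z}z^n$, and $g_{ij}$ is expanded in $(w/z)^{\pm1}$. The $E_i$ satisfy \eqref{quad} and \eqref{serre} with all products reversed.

The modes $F_i[n]$ with $n\ge0$ and $E_i[m]$ with $m\ge1$ lie in $U_q(\mathfrak b^+)$. So do
\begin{equation}\label{E3}
E_3[m]:=E_2[0]E_1[m]-q^{-1}E_1[m]E_2[0]=c\,\mathrm E^+_{13}[m],\qquad m\ge1.
\end{equation}
To check \eqref{E3}, put $\ell=L^-[0]$. The $(+,-)$ relation at $w=0$ gives
\[
[\ell_{32},L^+_{21}]=-cL^+_{31}\ell_{22},\qquad \ell_{22}L^+_{21}=qL^+_{21}\ell_{22},\qquad
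[\ell_{22},L^+_{31}]=[\ell_{22},L^+_{11}]=[\ell_{32},L^+_{11}]=0.
\]
Now substitute $E_2[0]=-\ell_{22}^{-1}\ell_{32}$ and $\mathrm E^+_{1i}=(L^+_{11})^{-1}L^+_{i1}$.

\subsection{Projections and the scalar product}

Let $U_F$ be generated by the modes of $F_i$, $k_j^+$, and $U_E$ by those of $E_i$, $k_j^-$. Omitting the zero modes of the $k_j^\pm$ gives subalgebras $U'_F$ and $U'_E$. Multiplication identifies
\[
U_F=\big(U'_F\cap U_q(\mathfrak b^-)\big)\otimes\big(U_F\cap U_q(\mathfrak b^+)\big),\qquad
U_E=\big(U'_E\cap U_q(\mathfrak b^+)\big)\otimes\big(U_E\cap U_q(\mathfrak b^-)\big)
\]
as vector spaces \cite{EKP,KPT}. With $\varepsilon$ the counit, the projections are $P_f^+=\varepsilon\otimes\mathrm{id}$ and $P_e^+=\mathrm{id}\otimes\varepsilon$. The kernel of $P^+_f$ is a right ideal, and the kernel of $P^+_e$ is a left ideal.

Let $v$ be a weight singular vector: it is killed by $L^+_{ij}(z)$ for $i>j$ and is an eigenvector of each $L^+_{ii}(z)$. The Gauss decomposition and \eqref{E3} give
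\begin{equation}\label{sing}
E_i[m]v=0\quad(i=1,2,3,\ m\ge1),\qquad \psi_i^+(z)v=\alpha_i(z)v,
\end{equation}
where $\alpha_1,\alpha_2$ are power series in $z^{-1}$. Let $v'$ be a left weight singular vector, with a pairing such that $\langle v'A,\,\cdot\,\rangle=\langle v',A\,\cdot\,\rangle$. The scalar product $\mathcal S$ is defined by
\begin{multline}\label{defS}
\mathcal S(\bar\tau,\bar\sigma;\bar t,\bar s)\langle v',v\rangle=
\big\langle v'P_e^+\big(E_2(\sigma_b)\cdots E_2(\sigma_1)E_1(\tau_a)\cdots E_1(\tau_1)\big),\\
P_f^+\big(F_1(t_1)\cdots F_1(t_a)F_2(s_1)\cdots F_2(s_b)\big)v\big\rangle.
\end{multline}
Up to eigenvalues of the $k_j^+$, the two vectors are the universal off-shell Bethe vectors \cite{KP2,OPS,BPR}.

\section{Products of currents and rational functions}

\subsection{Words and integrals}

We treat the two projections together, using an index $\eta\in\{0,1\}$. Let $\W$ be the free algebra on letters $X_1[n],X_2[n]$, $n\in\mathbb Z$. The degree of a word is the sum of its mode numbers. Let $u\mapsto u^F$ be the homomorphism $X_i[n]\mapsto F_i[n]$, and let $u\mapsto u^E$ be the antihomomorphism $X_i[n]\mapsto E_i[n]$. Put
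\[
P_0(u)=P_f^+(u^F),\qquad P_1(u)=P_e^+(u^E),\qquad
X_3[n]=X_1[n]X_2[0]-q^{1-2\eta}X_2[0]X_1[n].
\]
Let $\W_\eta$ be generated by $X_1[n],X_2[n],X_3[n]$ with $n\ge\eta$. We use only three properties of the projections.
\begin{itemize}
\item[(P1)] $P_\eta$ vanishes on the two-sided ideal of the relations \eqref{quad}, \eqref{serre}, written for the $X_i$.
\item[(P2)] $P_\eta(uu')=0$ if $u$ is a nonempty word of degree less than $\eta$.
\item[(P3)] $P_0(u)=u^F$ for $u\in\W_0$, and $P_1(u)=u^E$ for $u\in\W_1$.
\end{itemize}
Properties (P1) and (P3) follow from the definitions and \eqref{E3}. For (P2), note that $U_q(\mathfrak b^+)$ is zero in negative degrees. Its part of degree zero is generated by the upper triangular matrix $L^+[0]$, so the weight of a nonempty product of the $E_i$ does not occur there. The projections preserve degree and weight. Hence $P_\eta(u)=0$, and the kernel of $P_\eta$ is a right ideal of $\W$.

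Consider words with $a$ letters $X_1$ and $b$ letters $X_2$. Read such a word $u$ from left to right. Attach variables $x_1,\dots,x_a$ to its letters $X_1[m_1],\dots,X_1[m_a]$, and $y_1,\dots,y_b$ to its letters $X_2[n_1],\dots,X_2[n_b]$. Write $\prec$ for ``stands to the left of''. The \emph{symbol} of $u$ is
\[
\kappa(u)=\prod_jx_j^{m_j}\prod_iy_i^{n_i}\prod_{x_j\prec y_i}f(x_j,y_i),
\]
and $\kappa$ is extended linearly.

A rational function of $\bar x,\bar y$ is integrated first over $y_1,\dots,y_b$, in this order, by the rule
\begin{equation}\label{rule}
\oint\frac{dy}{y}\,H=-\sum_{z\in\{x_1,\dots,x_a,\infty\}}\res_{y=z}\,H\,\frac{dy}{y}.
\end{equation}
Then $\oint d\bar x/\bar x$ takes the constant term in the domain $|x_1|\gg\dots\gg|x_a|$. So each $y$-contour encloses all finite poles except the $x_j$. This makes precise the prescription of \cite{BPR}, where $\bar y$ is integrated first and the kernels are series in $y_i/x_j$.

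\begin{definition}
For generic $\bar x$, let $\A(\bar x)$ consist of the functions $R(\bar y)=p/\prod_{i,j}(x_j-y_i)$ whose \emph{numerator} $p$ is a symmetric Laurent polynomial in $\bar y$ satisfying
\begin{equation}\label{wheel}
p=0\quad\text{at}\quad(y_1,y_2)=(x_j,q^{-2}x_j),\qquad j=1,\dots,a.
\end{equation}
The coefficients of $p$ may be vectors and may depend on other variables.
\end{definition}

\begin{definition}
A rational function $G(\bar x;\bar y)$ \emph{represents} a linear map $\phi$ on words if, for every ordering $z_1,\dots,z_n$ of the $n=a+b$ variables,
\begin{equation}\label{repr}
\phi\big(X_{i_1}(z_1)\cdots X_{i_n}(z_n)\big)=\frac{G}{\prod_{r<l}\zeta_{i_ri_l}(z_r,z_l)}
\quad\text{expanded in }|z_1|\gg\dots\gg|z_n|.
\end{equation}
Here $i_r=1$ if $z_r\in\bar x$, and $i_r=2$ if $z_r\in\bar y$.
\end{definition}

The single rule \eqref{rule} serves for all these domains.

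\begin{lemma}\label{l:cont}
Let $R\in\A(\bar x)$, let $h$ be a Laurent monomial in $\bar y$, and let $\prec$ be the order given by a word. Then the integral over $\bar y$ of
\[
\frac{hR}{\Delta(\bar y)\prod_{y_i\prec x_j}f(x_j,y_i)}
\]
is its constant term in $\bar y$ in the domain where $|z|\gg|z'|$ for $z\prec z'$. In particular, if $G\in\A(\bar x)$ represents $\phi$, then
\begin{equation}\label{phiint}
\phi(u)=\Int\frac{\kappa(u)\,G}{\Delta(\bar x)\Delta(\bar y)f(\bar x,\bar y)}.
\end{equation}
\end{lemma}

\begin{proof}
The constant term in $y_1$ is an integral over a circle. The only poles outside this circle are $\infty$ and the $x_j\prec y_1$. At the other $x_j$ the integrand is regular, since $1/f(x_j,y_1)$ vanishes there. So the constant term is given by \eqref{rule}.

Each residue has the original form in $y_2,\dots,y_b$, with a new $R\in\A(\bar x)$. At infinity this holds because the expansion of $1/f(y_1,y_i)$ has coefficients polynomial in $y_i$. At $x_j$ it holds because \eqref{wheel} makes $p|_{y_1=x_j}$ divisible by the new denominator $\prod_{i>1}(q^{-1}x_j-qy_i)$. Induction on $b$ finishes the proof.
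\end{proof}

\subsection{The rational function of a projection}

\begin{lemma}\label{l:G}
Let a linear map $\phi$ satisfy {\rm(P1)} and {\rm(P2)} and vanish outside one degree. Then $\phi$ is represented by $G=p/\prod_{i,j}(x_j-y_i)$, where $p$ is a Laurent polynomial, symmetric in $\bar x$ and in $\bar y$, such that
\begin{gather}
p=0\quad\text{at}\quad(y_1,y_2)=(x_1,q^{-2}x_1)\quad\text{and at}\quad(x_1,x_2)=(y_1,q^2y_1),\label{wheels}\\
\deg_{x_j}p\le b-\eta,\qquad\deg_{y_i}p\le a-\eta,\qquad\deg_{x_j,y_i}p\le a+b-1-\eta.\label{deg}
\end{gather}
The last bound is on the total degree in the two variables.
\end{lemma}

\begin{proof}
Multiply the left side of \eqref{repr} by the polynomial $\prod_{r<l}(z_r-z_l)\zeta_{i_ri_l}(z_r,z_l)$ and call the result $N$. By \eqref{quad}, $N$ changes sign when two neighbouring currents are exchanged. Any variable can therefore be put first, and (P2) bounds its exponents from above. Being homogeneous, $N$ is a Laurent polynomial. It is antisymmetric in $\bar x$ and in $\bar y$, so $G=N/\prod_{r<l}(z_r-z_l)$ has the stated form and does not depend on the ordering.

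By (P2), the left side of \eqref{repr} is a monomial times a power series in the $z_{r+1}/z_r$. Among such series we may divide by the polynomial above, which proves \eqref{repr}. Put $x_j$, or $y_i$, or both, at the start of the ordering. By (P2), the series has degree at most $-\eta$ in these variables. The denominator of $G$ has degree $b$, $a$ or $a+b-1$ in them, and \eqref{deg} follows.

To prove \eqref{wheels}, first let $(a,b)=(1,2)$. Apply $\phi$ to the Serre relation
\[
X_1(x)X_2[0]^2-(q+q^{-1})X_2[0]X_1(x)X_2[0]+X_2[0]^2X_1(x)
\]
and compute the three constant terms as in Lemma~\ref{l:cont}. Only one pole is missed by the rule \eqref{rule}. It occurs for the first word, where $y_1=x$ contributes $p(x;x,y_2)/(x(q^{-1}x-qy_2))$, which has a pole at $y_2=q^{-2}x$. Hence
\[
0=\frac{q\,p(x;x,q^{-2}x)}{x^2}+\oint\frac{d\bar y}{\bar y}\,\frac{G}{f(y_1,y_2)}
\left(1-\frac{q+q^{-1}}{f(x,y_1)}+\frac1{f(x,y_1)f(x,y_2)}\right).
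\]
The integrand equals
\[
\frac{c\,x\,(y_1-y_2)\,G}{(q^{-1}x-qy_1)(q^{-1}x-qy_2)}.
\]
It is antisymmetric, and no factor of its denominator contains both $y_1$ and $y_2$. So the integral vanishes and $p(x;x,q^{-2}x)=0$.

For general $(a,b)$, apply this to the maps $u\mapsto\phi(uu')$ on three-letter words, for all words $u'$. The full $N$ is a polynomial times the generating series of their three-variable $N$'s, so it also vanishes at $(y_1,y_2)=(x_1,q^{-2}x_1)$. Finally, the substitution $X_1(z)\mapsto X_2(z)$, $X_2(z)\mapsto X_1(q^2z)$ preserves (P1) and (P2) and turns the first condition of \eqref{wheels} into the second.
\end{proof}

\section{Integral presentation of the Bethe vectors}

\subsection{The kernels}

For ordered sets of equal size put
\[
Y_\eta(\bar t;\bar x)=\prod_i\left(\frac{(x_i/t_i)^\eta}{1-x_i/t_i}\prod_{j<i}f(t_j,x_i)\right).
\]
The functions $Y_0$ and $Y_1$ are called $Y$ and $Z$ in \cite{BPR}. Define
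\begin{gather}
\mathbb K_\eta(\bar t,\bar s;\bar x,\bar y)=\qSym_{\bar t,\bar s}\sum_{k=0}^{\min(a,b)}\frac{1}{k!\,(a-k)!\,(b-k)!}\nonumber\\
\hspace{25mm}\times\frac{Y_{1-\eta}(t_a,\dots,t_{a-k+1};s_k,\dots,s_1)\;M_k}
{\Delta(t_1,\dots,t_{a-k})\,\Delta(t_{a-k+1},\dots,t_a)\,\Delta(s_{k+1},\dots,s_b)},\label{ker}\\
M_k=c^k\,Y_\eta(t_a,\dots,t_1;\bar x)\,Y_\eta(x_1,\dots,x_k,s_{k+1},\dots,s_b;\bar y)\prod_{i,j>k}f(x_j,y_i).\nonumber
\end{gather}
Then $\mathbb E=\mathbb K_1$ and $\mathbb F=\mathbb K_0$ are the kernels of \cite[Proposition~2]{BPR}, with $\bar x$ numbered in the opposite direction.

We always expand $M_k$ in the inverse powers of $\bar t,\bar s$. Identities are read separately in each total degree in $(\bar t,\bar s)$. In a fixed degree all sums are finite, with coefficients rational in $\bar t,\bar s$. To compare with products of currents, these coefficients are expanded in $|t_1|\gg\dots\gg|t_a|\gg|s_1|\gg\dots\gg|s_b|$.

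Write $\bar y_{>k}=(y_{k+1},\dots,y_b)$, and similarly for other sets. Let $B_\eta(\bar t,\bar s)$ be obtained from \eqref{ker} by replacing $M_k$ with the constant term in $\bar x,\bar y_{>k}$ of
\[
Y_\eta(t_a,\dots,t_1;\bar x)\,Y_\eta(\bar s_{>k};\bar y_{>k})\;
X_3(x_1)\cdots X_3(x_k)\,X_1(x_{k+1})\cdots X_1(x_a)\,X_2(y_{k+1})\cdots X_2(y_b).
\]
Only modes $n\ge\eta$ of these currents occur, so the coefficients of $B_\eta$ lie in $\W_\eta$. In the symbol, the $q$-commutator $X_3(x_i)$ contributes
\[
f(x_i,y_i)-q^{1-2\eta}=\frac{c\,(y_i/x_i)^\eta}{1-y_i/x_i}.
\]
The other pairs $x_j\prec y_i$ are those with $j<i\le k$ and all those with $i>k$. Together these factors give $M_k$. Therefore
\begin{equation}\label{symB}
\kappa(B_\eta)=\mathbb K_\eta.
\end{equation}

\begin{proposition}\label{p:B}
For all $a,b\ge0$,
\begin{align*}
P_f^+\big(F_1(t_1)\cdots F_1(t_a)F_2(s_1)\cdots F_2(s_b)\big)&=B_0(\bar t,\bar s)^F,\\
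P_e^+\big(E_2(\sigma_b)\cdots E_2(\sigma_1)E_1(\tau_a)\cdots E_1(\tau_1)\big)&=B_1(\bar\tau,\bar\sigma)^E.
\end{align*}
\end{proposition}

The next two subsections contain the proof.

\begin{example}
For $a=b=1$, with $F_i^+(t)=\sum_{n\ge0}F_i[n]t^{-n}$, the first formula is
\[
P_f^+\big(F_1(t)F_2(s)\big)=F_1^+(t)F_2^+(s)+\frac{s}{t-s}\big(F_1^+(t)F_2[0]-qF_2[0]F_1^+(t)\big).
\]
In each degree, the first term is a polynomial in $s^{-1}$ and the second is the polar part at $s=t$.
\end{example}

\subsection{A partial fraction expansion}

Call a Laurent polynomial \emph{$\eta$-negative} if every exponent of every variable is at most $-\eta$. Let $\bar t$ be generic. For a rational function $R(\bar y)$, let $(\Pi R)(\bar s)$ be the constant term in $\bar y$ of
\[
Y_\eta(\bar s;\bar y)\,R(\bar y)/\Delta(\bar y),\qquad |s_i|,|t_j|\gg|y_1|\gg\dots\gg|y_b|.
\]
It plays the role of the polynomial part of $R$. The polar parts will be multiples of
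\[
K(T|S)=\Sym_S\big(\Delta'(S)\,Y_{1-\eta}(T;S)\big),\qquad |T|=|S|,
\]
which is a form of the domain wall partition function. Its poles at $s_i=s_j$ cancel by symmetry. It is $O(s_i^{-\eta})$ at infinity, and its Taylor series at $S=0$ is divisible by $\prod_{s\in S}s^{1-\eta}$.

\begin{lemma}\label{l:Y}
{\rm(a)} $\Pi H=H$ for every $\eta$-negative $H$, symmetric or not.

{\rm(b)} If $R\in\A(\bar t)$, then $\Pi R$ is a symmetric $\eta$-negative Laurent polynomial.

{\rm(c)} $K(T|S)$ is symmetric in $T$, and
\begin{equation}\label{Kres}
(1-s/t)\,K(T\cup t\,|\,S\cup s)\big|_{s=t}=f(T,t)\,f(t,S)\,K(T|S).
\end{equation}
\end{lemma}

\begin{proof}
(a) The series $H/\Delta(\bar y)$ contains only powers $y_1^{-n}$ with $n\ge\eta$. The only factor of $Y_\eta$ containing $y_1$ is $\sum_{n\ge\eta}(y_1/s_1)^n$. So taking the constant term sets $y_1=s_1$. The factors $f(s_1,y_i)$ then cancel, and we repeat with $y_2$.

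(b) The total degree in $\bar y$ of the expansion of $R/\Delta(\bar y)$ is bounded below. Thus finitely many terms of $Y_\eta$ contribute, and each is $\eta$-negative in $\bar s$. For the symmetry, use
\[
(q^{-1}s_i-qy_{i+1})(s_{i+1}-y_i)-(q^{-1}s_{i+1}-qy_{i+1})(s_i-y_i)=(s_{i+1}-s_i)(q^{-1}y_i-qy_{i+1}).
\]
It shows that exchanging $s_i$ and $s_{i+1}$ changes $Y_\eta(\bar s;\bar y)$ by $q^{-1}y_i-qy_{i+1}$ times a function symmetric in $y_i,y_{i+1}$. After multiplication by $R/\Delta(\bar y)$ this change is antisymmetric in $y_i,y_{i+1}$, and no factor of its denominator contains both. Its constant term is therefore zero.

(c) The same change, for $Y_{1-\eta}$, becomes antisymmetric after multiplication by $\Delta'(\bar y)$, so $\Sym_{\bar y}$ kills it. This proves the symmetry. Now put $t$ last in $T\cup t$. Only permutations that put $s$ last have a pole at $s=t$, and they give \eqref{Kres}.
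\end{proof}

For $R\in\A(\bar t)$ and $t\in\bar t$, define a normalized residue, a function of one variable fewer:
\[
(D_tR)(\bar y')=\frac{(1-y/t)\,R(y,\bar y')\big|_{y=t}}{f(t,\bar y')\,f(\bar t\setminus t,\,t)}.
\]
If $R$ has numerator $p$, then $D_tR$ lies in $\A(\bar t\setminus t)$ and has numerator
\begin{equation}\label{num}
\frac{p(t,\bar y')}{t\,\prod_{y\in\bar y'}(q^{-1}t-qy)\prod_{t'\in\bar t\setminus t}(q^{-1}t'-qt)},
\end{equation}
which is a Laurent polynomial in $\bar y'$ by \eqref{wheel}. The bound $R=O(y_i^{-\eta})$ at infinity passes to $D_tR$. The operators $D_t$ commute. Indeed, for $T=\{t,t'\}$ either order gives the double residue divided by $f(t,t')f(t',t)f(T,\bar y'')f(\bar t\setminus T,T)$, where $\bar y''$ are the remaining variables. So $D_T=\prod_{t\in T}D_t$ is defined for every $T\subset\bar t$.

\begin{lemma}\label{l:pf}
Let $R\in\A(\bar t)$ be $O(y_i^{-\eta})$ as $y_i\to\infty$. Then
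\begin{equation}\label{pf}
R(\bar s)=\sum_{\substack{T\subset\bar t,\ S\subset\bar s\\|T|=|S|}}
f(T^c,T)\,f(S,S^c)\,K(T|S)\,(\Pi D_TR)(S^c),
\end{equation}
where $T^c=\bar t\setminus T$ and $S^c=\bar s\setminus S$.
\end{lemma}

\begin{proof}
Use induction on $b$, the case $b=0$ being trivial. Denote the right side by $\Sigma R$. It is symmetric in $\bar s$, so its simple poles at $s_i=s_j$ cancel. A pole at $s_1=t$ comes only from terms with $t\in T$ and $s_1\in S$. Applying \eqref{Kres} to these terms gives $D_t\Sigma R=\Sigma D_tR$, which equals $D_tR$ by induction. Hence $Q=\Sigma R-R$ is a Laurent polynomial. Every term is $O(s_i^{-\eta})$, so $Q$ is $\eta$-negative and $Q=\Pi Q$.

We claim that $\Pi$ kills each term of $(\Sigma R)(\bar y)$ with $S\ne\varnothing$. Count the total degree in the variables of $S\subset\bar y$. In $f(S,S^c)/\Delta(\bar y)$, the factors linking $y_i\in S$ to $y_l\notin S$ cancel if $i<l$, and are power series in $y_i/y_l$ if $i>l$. All other factors of this ratio have degree zero. So the ratio contributes degree at least $0$. The factors $Y_\eta$ and $K$ contribute at least $\eta|S|$ and $(1-\eta)|S|$. The total is positive, so there is no constant term.

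Only $S=\varnothing$ remains, and $Q=\Pi Q=\Pi\Pi R-\Pi R=0$ by Lemma~\ref{l:Y}.
\end{proof}

\subsection{Proof of the integral presentation}

Let $\phi$ equal $P_\eta$ in one degree and zero in the others. Let $G$ be given by Lemma~\ref{l:G}. By (P3), \eqref{repr}, \eqref{phiint} and \eqref{symB}, Proposition~\ref{p:B} amounts to
\begin{equation}\label{reprod}
\Int\frac{\mathbb K_\eta(\bar t,\bar s;\bar x,\bar y)\,G(\bar x;\bar y)}{\Delta(\bar x)\Delta(\bar y)f(\bar x,\bar y)}
=\frac{G(\bar t;\bar s)}{\Delta(\bar t)\Delta(\bar s)}.
\end{equation}

Put $G_k=D_{x_k}\cdots D_{x_1}G\in\A(\bar x_{>k})\subset\A(\bar x)$. By the two conditions \eqref{wheels}, the numerator \eqref{num} of $G_1$ is a Laurent polynomial in all the variables. Its degree in $x_1$ is at most $-\eta$, by the last bound in \eqref{deg}. In the other variables it satisfies \eqref{wheels} and \eqref{deg} for $(a-1,b-1)$. Repeating this, we see that the coefficients of the expansion of $G_k$ at $|y_i|\ll|x_j|$ are $\eta$-negative in $x_1,\dots,x_a$. Hence $\Pi G_k$ is $\eta$-negative in $\bar x$.

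Cancelling common factors gives
\[
\frac{M_k}{\Delta(\bar y)f(\bar x,\bar y)}=
Y_\eta(t_a,\dots,t_1;\bar x)\,\frac{Y_\eta(\bar s_{>k};\bar y_{>k})}{\Delta(\bar y_{>k})}
\prod_{i=1}^k\frac{\rho(x_i,y_i)}{f(\bar x_{>i},y_i)\,f(y_i,\bar y_{>i})},\qquad
\rho(x,y)=\frac{c\,x^{1-\eta}y^\eta}{q^{-1}x-qy}.
\]
Multiply by $G$ and, if $k\ge1$, integrate over $y_1$. The product is $O(y_1^{-1})$, so infinity does not contribute. The poles of $G$ at $x_2,\dots,x_a$ are cancelled by $1/f(\bar x_{>1},y_1)$. Only $y_1=x_1$ is left. Since $\rho(x,x)=1$, its contribution removes the factor $i=1$ and replaces $G$ by $G_1$.

In the same way the integrals over $y_2,\dots,y_k$ produce $G_k$. By Lemma~\ref{l:cont}, the remaining $y$-integrals give $(\Pi G_k)(\bar s_{>k})$. By Lemma~\ref{l:Y}(a), the $x$-integrals then set $\bar x=(t_a,\dots,t_1)$. Thus
\[
\Int\frac{M_k\,G}{\Delta(\bar x)\Delta(\bar y)f(\bar x,\bar y)}=(\Pi D_TR)(S^c),
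\]
where $R=G(\bar t;\,\cdot\,)$, $T=\{t_{a-k+1},\dots,t_a\}$ and $S=\{s_1,\dots,s_k\}$.

Consequently $\Delta(\bar t)\Delta(\bar s)$ times the left side of \eqref{reprod} is
\[
\Sym_{\bar t,\bar s}\sum_k\frac{f(T^c,T)f(S,S^c)}{k!\,(a-k)!\,(b-k)!}\,
\Delta(s_1,\dots,s_k)\,Y_{1-\eta}(t_a,\dots,t_{a-k+1};s_k,\dots,s_1)\,(\Pi D_TR)(S^c).
\]
The sum over permutations of $S$ turns $\Delta\,Y_{1-\eta}$ into $K(T|S)$. The summand is then symmetric in each of $T$, $T^c$ and $S^c$, which cancels the three factorials. What remains is the right side of \eqref{pf}, and it equals $G(\bar t;\bar s)$. This proves \eqref{reprod} and Proposition~\ref{p:B}.\qed

\section{Scalar products of the Bethe vectors}

\subsection{Action on the singular vector}

\begin{lemma}\label{l:pair}
Let $u\in\W_1$ and $u'\in\W_0$ be combinations of words with $a$ letters $X_1$ and $b$ letters $X_2$. Then $u^E(u')^Fv$ is $v$ multiplied by
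\[
c^{a+b}\Int\frac{\kappa(u)\,\Sym_{\bar x,\bar y}\big(\Delta'(\bar x)\Delta'(\bar y)\kappa(u')\big)}
{\Delta(\bar x)\Delta(\bar y)f(\bar x,\bar y)}\prod_j\alpha_1(x_j)\prod_i\alpha_2(y_i).
\]
\end{lemma}

\begin{proof}
We first show that $\psi^-$ may be dropped from \eqref{EF}. Define operators on $\W$ by their action on $X_{j_1}(w_1)\cdots X_{j_n}(w_n)$, with $g_{ij}(z,w)$ expanded in $w/z$:
\begin{itemize}
\item $\hat F_i(z)$ multiplies it by $X_i(z)$ on the left;
\item $\hat\psi^+_i(z)$ multiplies it by $\alpha_i(z)\prod_lg_{ij_l}(z,w_l)$;
\item $\hat E_i(z)$ deletes the $r$-th current, multiplies by $c\,\delta(z/w_r)\,\alpha_i(z)\prod_{l>r}g_{ij_l}(z,w_l)$, and sums over all $r$ with $j_r=i$.
\end{itemize}
In modes these are finite sums. By inspection they satisfy \eqref{psi} for $\psi^+$, and \eqref{EF} without the term $\psi^-$. Define $\hat E_3[m]$ by the $q$-commutator in \eqref{E3}.

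Let $A$ be a mode of $\psi_i^+$, or one of $E_1[m],E_2[m],E_3[m]$ with $m\ge1$. We claim that
\begin{equation}\label{hat}
\hat Au'\in\W_0,\qquad A\,(u')^Fv=(\hat Au')^Fv\qquad\text{for all }u'\in\W_0.
\end{equation}
For the empty word this is \eqref{sing}. Otherwise move $A$ past the first letter $F_j[n]$, where $n\ge0$. For $\psi_i^+$ use \eqref{psi}, which does not lower $n$. In the other cases \eqref{psi} and \eqref{EF} give
\begin{gather*}
[E_i[m],F_j[n]]=c\,\delta_{ij}\psi_i^+[m+n]\quad(i=1,2),\qquad
[E_3[m],F_1[n]]=c^2\sum_{r=1}^{m+n}\psi_1^+[m+n-r]E_2[r],\\
[E_3[m],F_2[n]]=c\big(\psi_2^+[n]E_1[m]-q^{-1}E_1[m]\psi_2^+[n]\big).
\end{gather*}
A term with $\psi^-$ could occur only in the last formula, for $n=0$. It is proportional to $\psi_2^-[0]E_1[m]-q^{-1}E_1[m]\psi_2^-[0]$, which vanishes by \eqref{psi}. So the same rules hold with and without hats, and they leave only operators of the listed kinds acting on shorter words. Induction on the length proves \eqref{hat}.

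It remains to compute with the hatted operators. Let $u'=X_{j_1}[m_1]\cdots X_{j_n}[m_n]$, where $n=a+b$. By definition,
\[
\hat E_{i_n}(z_n)\cdots\hat E_{i_1}(z_1)\,u'=c^n\sum_\pi\prod_r z_r^{m_{\pi(r)}}\alpha_{i_r}(z_r)
\prod_{r<l,\ \pi(r)<\pi(l)}g_{i_ri_l}(z_r,z_l),
\]
where $\pi$ runs over the permutations with $j_{\pi(r)}=i_r$. Multiplication by $\prod_{r<l}\zeta_{i_ri_l}(z_r,z_l)$ turns the last product into $\prod_{\pi(r)<\pi(l)}\zeta_{i_li_r}(z_l,z_r)$. Hence the linear form $u\mapsto\widehat{u^E}\,u'$ is represented, degree by degree, by
\[
G=c^n\,\Sym_{\bar x,\bar y}\big(\Delta'(\bar x)\Delta'(\bar y)\kappa(u')\big)\prod_j\alpha_1(x_j)\prod_i\alpha_2(y_i).
\]

The poles at $x_i=x_j$ and $y_i=y_j$ cancel by symmetry. Consider one term of the numerator at $(y_1,y_2)=(x_j,q^{-2}x_j)$, with the variables ordered as the letters of $u'$ that carry them. The term contains the vanishing factor $x_j-y_1$ if $y_1\prec x_j$, the vanishing factor $f(y_1,y_2)$ if $y_2\prec y_1$, and the vanishing factor $q^{-1}x_j-qy_2$ if $x_j\prec y_2$. One of these cases occurs, since $x_j\prec y_1\prec y_2\prec x_j$ is impossible. So each homogeneous component of $G$ lies in $\A(\bar x)$, and \eqref{phiint} gives the result.
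\end{proof}

\subsection{The integral formula}\label{s:final}

Insert Proposition~\ref{p:B} into \eqref{defS}. Apply Lemma~\ref{l:pair} to the coefficients of $u=B_1(\bar\tau,\bar\sigma)$ and $u'=B_0(\bar t,\bar s)$, whose symbols are $\mathbb E$ and $\mathbb F$ by \eqref{symB}. This proves the main result.

\begin{theorem}
For all $a,b\ge0$ and every weight singular vector $v$,
\begin{multline}\label{main}
\mathcal S(\bar\tau,\bar\sigma;\bar t,\bar s)=(q^{-1}-q)^{a+b}\Int
\frac{\prod_{j=1}^a\alpha_1(x_j)\prod_{i=1}^b\alpha_2(y_i)}{\Delta(\bar x)\,\Delta(\bar y)\,f(\bar x,\bar y)}\\
\times\mathbb E(\bar\tau,\bar\sigma;\bar x,\bar y)\,
\Sym_{\bar x,\bar y}\big(\Delta'(\bar x)\Delta'(\bar y)\,\mathbb F(\bar t,\bar s;\bar x,\bar y)\big).
\end{multline}
Here $\mathbb E=\mathbb K_1$ and $\mathbb F=\mathbb K_0$ are given by \eqref{ker}, and $\alpha_i$ is the eigenvalue of $\psi_i^+$ on $v$.
\end{theorem}

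To compare with \cite{BPR}, reverse the numbering of both $\bar x$ and $\bar y$. This exchanges $\Delta$ and $\Delta'$, and the integrand becomes
\[
\prod_{i,j}\frac{x_j-y_i}{q^{-1}x_j-qy_i}\;
\prod_{i<j}\frac{q^{-1}x_i-qx_j}{qx_i-q^{-1}x_j}\;
\prod_{i<j}\frac{q^{-1}y_i-qy_j}{qy_i-q^{-1}y_j}\;
\mathbb E\;\qSym_{\bar x,\bar y}(\mathbb F)\prod_j\alpha_1(x_j)\prod_i\alpha_2(y_i),
\]
with the kernels of \cite{BPR} evaluated at $(x_1,\dots,x_a;y_b,\dots,y_1)$. The formula printed in \cite[Proposition~3]{BPR} differs in three places. Its prefactor is $(q-q^{-1})^{a+b}$, its first product is inverted, and its kernels are evaluated at $(y_1,\dots,y_b)$.

\begin{example}
Each correction is forced by a coefficient of $\mathcal S$ that can be computed directly from \eqref{psi} and \eqref{EF}.
\begin{itemize}
\item For $(a,b)=(1,0)$ we have $E_1[1]F_1[0]v=c\,\alpha_1[1]v$. The printed formula gives the opposite sign.
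\item For $(a,b)=(1,1)$ we have $E_3[1]F_1[0]F_2[0]v=c^3\alpha_1[0]\alpha_2[1]v$. The corresponding coefficients of $\mathbb E$ and $\mathbb F$ are $cxy/(x-y)$ and $f(x,y)$, and \eqref{main} gives this value. The printed integrand has an extra factor $f(x,y)^2$, which multiplies the result by $q^{-2}$.
\item For $(a,b)=(0,2)$, the coefficient of $\alpha_2[1]^2v$ in $E_2[1]^2F_2[0]^2v$ is $c^2(1+q^2)$, as in \eqref{main}. The printed formula, in the domain $|y_1|\gg|y_2|$ of the product $F_2(y_1)F_2(y_2)$, gives $c^2(1+q^{-2})$.
\end{itemize}
\end{example}

\section{Conclusions}

The kernels of \cite{BPR} reproduce the rational functions of Lemma~\ref{l:G}, in the sense of \eqref{reprod}. The sum over $k$ in \eqref{ker} is the partial fraction expansion \eqref{pf}, where $k$ counts the residues taken. The left and right Bethe vectors differ only in the order of decay at infinity, which accounts for the exchange of $Y$ and $Z$ between $\mathbb E$ and $\mathbb F$.

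The argument does not address the determinant presentations asked for in \cite{BPR}. An extension to $\mathfrak{gl}_N$ would require a version of \eqref{pf} for chains of residues through several sets of Bethe parameters.

\end{document}
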